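\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}
\newtheorem{constr}[lem]{Construction}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title{Sharp vanishing criteria for Ext and Tor over fiber products}
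\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be finitely generated modules over a non-trivial fiber product $R=S\times_kT$ of local rings. We prove that if $\Tor^R_i(M,N)=0=\Tor^R_j(M,N)$, where $1\leq i<j$, the difference $j-i$ is odd, and $i\geq4$ or $j-i\geq5$, then $\pd_R(M)\leq1$ or $\pd_R(N)\leq1$. No set of positive degrees without such a pair forces this conclusion over all fiber products. For each $n\geq3$ we also characterize the fiber products over which the vanishing of $\Tor_n$ alone suffices. As an application, four vanishing Ext modules are enough in the Auslander-Reiten Conjecture over $R$, and three are not enough in general.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In this paper, rings are commutative and noetherian, and modules are finitely generated. We fix local rings $(S,\m_S,k)$ and $(T,\m_T,k)$, neither of them a field, and form their fiber product
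$$R:=S\times_kT=\{(s,s')\in S\times T\mid \text{$s$ and $s'$ have the same image in $k$}\}.$$
This is a local ring with $\m_R=\m_S\oplus\m_T$, and we identify $S=R/\m_T$ and $T=R/\m_S$. For an $R$-module $M$ we put $M_S:=S\otimes_RM$ and $M_T:=T\otimes_RM$. Work of Lescot~\cite{lescot} gives
\begin{equation}\label{eqdepth}\tag{$\ast$}
\depth(R)=\min\{\depth(S),\depth(T),1\},
\end{equation}
so every $R$-module of finite projective dimension has projective dimension at most~1. We abbreviate ``discrete valuation ring'' to DVR.

Nasseh and Sather-Wagstaff~\cite[Theorem~1.1]{NS} proved that one of $M$, $N$ has finite projective dimension if $\Tor^R_i(M,N)=0=\Tor^R_{i+1}(M,N)$ for some $i\geq5$, and that $\Tor^R_i(M,N)=0$ is enough when $\depth(R)=0$. This has been refined several times. Freitas, Jorge P\'erez, R.~Wiegand, and S.~Wiegand~\cite[Theorem~1.18]{FJWW1} allow any odd degree $\geq5$ together with any even degree $\geq6$. Takahashi~\cite[Theorem~2.9]{takahashi}, sharpening a result of Nasseh and Takahashi~\cite{NT}, shows that $\m_R$ is a summand of $\Omega^3_RM\oplus\Omega^4_RM$ when $\pd_R(M)=\infty$. It follows that the degrees $i$, $i+1$ suffice for all $i\geq4$. In the other direction, the degrees $2$, $3$ do not suffice, by~\cite[Example~2.9]{NS}.

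Our main result determines all the sets of degrees that suffice. To state it, put
$$V(M,N):=\{n\geq1\mid\Tor^R_n(M,N)=0\}.$$
The proof is in Theorem~\ref{thmsets}, Examples~\ref{exdvr}--\ref{ex1234}, and Corollary~\ref{corpairs}.

\begin{thm}\label{thmA}
Let $M$ and $N$ be modules over the fiber product $R$.
\begin{enumerate}[\rm(a)]
\item\label{thmAa} Assume that $\Tor^R_i(M,N)=0=\Tor^R_j(M,N)$, where $1\leq i<j$ and $j-i$ is odd. If $i\geq4$ or $j-i\geq5$, then $\pd_R(M)\leq1$ or $\pd_R(N)\leq1$.
\item\label{thmAb} If $\pd_R(M)=\infty=\pd_R(N)$, then $V(M,N)$ is contained in one of the sets
$$\{1,2,3,4\},\quad\{1,2,3,5\},\quad\{2,3,4,6\},\quad\{1,3,5,7,\ldots\},\quad\{2,4,6,8,\ldots\}.$$
Each of these five sets equals $V(M,N)$ for some pair of modules of infinite projective dimension over some fiber product.
\end{enumerate}
Thus, vanishing of Tor in a set $E$ of positive degrees forces finite projective dimension over every fiber product if and only if $E$ contains a pair $i,j$ as in~\eqref{thmAa}.
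\end{thm}

For example, the degrees $1$, $6$ suffice, whereas the degrees $1$, $2$, $3$, $4$ together do not. The ring witnessing the latter has depth zero, so the bound $5$ in the depth-zero theorem of~\cite{NS} cannot be lowered.

Next, consider a single degree. Nasseh and Sather-Wagstaff~\cite[Question~2.14]{NS} ask whether $\Tor_4^R(M,N)=0$ forces finite projective dimension. The answer is negative when $S$ and $T$ are DVRs, by~\cite[Example~1.14]{FJWW1}. On the other hand, one degree $n\geq6$ suffices when neither $S$ nor $T$ is a DVR, by~\cite[Theorem~1.16]{FJWW1}. The following result, proved in Section~\ref{sec3}, gives a necessary and sufficient condition on $S$ and $T$ for each $n\geq3$. In particular, the question has a positive answer for all artinian fiber products.

\begin{thm}\label{thmB}
Let $n\geq3$. There are $R$-modules $M$, $N$ of infinite projective dimension with $\Tor^R_n(M,N)=0$ if and only if, possibly after interchanging $S$ and $T$, the corresponding condition below holds.
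\begin{description}
\item[$n=3$] Over each of $S$ and $T$ there are non-free modules $L$, $L'$ with $\Tor_3(L,L')=0$.
\item[$n=4$] One has $\depth(T)\geq1$, and either $S$ is a DVR or there are $S$-modules $L$, $L'$ of projective dimension at least $2$ with $\Tor^S_4(L,L')=0$.
\item[$n=5$] Each of $S$ and $T$ is a DVR or has depth at least $2$.
\item[$n=6$] The ring $T$ is a DVR, and $S$ is a DVR or has depth at least $2$.
\item[$n\geq7$] Both $S$ and $T$ are DVRs.
\end{description}
\end{thm}

For $n=1$ such modules always exist, as $\Tor_1^R(S,T)=0$. We do not characterize the rings for $n=2$.

Both theorems rest on Section~\ref{sec2}, where we show that
$$\Tor^R_n(M,N)\cong\Tor^S_n(M_S,N_S)\oplus\Tor^T_n(M_T,N_T)\oplus k^{c_n}$$
for all $n\geq3$, with $c_n$ given explicitly in terms of Poincar\'e series.

Section~\ref{sec5} turns to the Auslander-Reiten Conjecture, which was verified for $R$ in~\cite[Theorem~1.2]{NS}. Freitas, Jorge P\'erez, and the Wiegands~\cite{FJWW2} showed that it is enough to assume vanishing in degrees $1,\ldots,6$. Theorem~\ref{thmAR} and Example~\ref{exAR} give the exact bound.

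\begin{thm}\label{thmC}
If $M$ is a module over the fiber product $R$ with $\Ext^i_R(M,M\oplus R)=0$ for $1\leq i\leq4$, then $M$ is free. The number $4$ cannot be replaced by $3$.
\end{thm}

\section{Tor-Decomposition}\label{sec2}

This section computes $\Tor_n^R(M,N)$ for $n\geq3$. Over a local ring $A$, we write $\Omega^i_AL$, $\beta^A_i(L)$, and $P^A_L=\sum_i\beta^A_i(L)t^i$ for the minimal syzygies, the Betti numbers, and the Poincar\'e series of a module $L$. Each statement below has a twin with $S$ and $T$ interchanged, which we use freely. Since $S$ is not a field, we have $\beta^S_1(k)\neq0$. Also, $\beta_2^S(k)=0$ if and only if $\m_S$ is $S$-free, if and only if $S$ is a DVR.

\begin{fact}[Dress and Kr\"amer~\cite{dress}]\label{factDK}
One has $1/P^R_k=1/P^S_k+1/P^T_k-1$.
\end{fact}

The first lemma extends the formulas of~\cite[Lemma~2.3]{NS} to all degrees and to an arbitrary second argument. For modules over one of the factors, compare the resolutions of Moore~\cite{moore}.

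\begin{lem}\label{lemsplit}
Let $N$ be an $R$-module. For $i\geq1$, the module $\Tor^R_i(S,N)$ is a $k$-vector space; let $\sigma_i(N)$ be its dimension. For each $S$-module $L$ and each $j\geq0$,
$$\Tor^R_j(L,N)\cong\Tor^S_j(L,N_S)\oplus\bigoplus_{i=1}^j\Tor^S_{j-i}(L,k)^{\sigma_i(N)}.$$
\end{lem}

\begin{proof}
Let $G$ be a minimal $R$-free resolution of $N$, and set $\overline G=S\otimes_RG$. The map $G\to\overline G$ restricts to an isomorphism of complexes $\m_SG\cong\m_S\overline G$. So, for $i\geq1$, a cycle in $\m_S\overline G_i$ lifts to a cycle in $G_i$, and hence is a boundary. This says that the natural map $\HH_i(\overline G)\to k\otimes_RG_i$ is injective. In particular, $\HH_i(\overline G)$ is a $k$-vector space, and we can choose a retraction $k\otimes_RG_i\to\HH_i(\overline G)$.

The composites $\overline G_i\to k\otimes_RG_i\to\HH_i(\overline G)$ for $i\geq1$, together with the augmentation $\overline G_0\to N_S$, are $S$-linear, kill boundaries, and induce the identity in homology. They form a quasi-isomorphism from $\overline G$ to the complex $\HH(\overline G)$ with zero differential. If $Q$ is an $S$-free resolution of $L$, we obtain quasi-isomorphisms
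$$L\otimes_RG=L\otimes_S\overline G\longleftarrow Q\otimes_S\overline G\longrightarrow Q\otimes_S\HH(\overline G).$$
Now take homology.
\end{proof}

Likewise, set $\tau_i(N):=\dim_k\Tor^R_i(T,N)$ for $i\geq1$. We also use the series $\sigma_N:=\sum_{i\geq1}\sigma_i(N)t^i$ and $\tau_N:=\sum_{i\geq1}\tau_i(N)t^i$.

\begin{lem}\label{lemnum}
For each $R$-module $N$ and each $i\geq2$, one has
\begin{align}
P^R_N&=P^S_{N_S}+\sigma_NP^S_k,\label{eqP}\\
\beta^R_i(N)&=\sigma_i(N)+\tau_i(N),\label{eqbeta}\\
\sigma_i(N)&=\beta_i^T(N_T)+\textstyle\sum_{j=1}^{i-1}\beta^T_{i-j}(k)\tau_j(N)\ \geq\ \tau_{i-1}(N).\label{eqrec}
\end{align}
In particular, $\sigma_1(N)=\beta_1^R(N)-\beta_1^S(N_S)$.
\end{lem}

\begin{proof}
The first equality is Lemma~\ref{lemsplit} with $L=k$. The second comes from
$$\Tor_i^R(k,N)\cong\Tor^R_{i-1}(\m_T\oplus\m_S,N)\cong\Tor_i^R(S,N)\oplus\Tor_i^R(T,N).$$
For the third, subtract $\tau_i(N)$ from the coefficient of $t^i$ in the twin of~\eqref{eqP}, and use~\eqref{eqbeta}.
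\end{proof}

Dress and Kr\"amer~\cite[Bemerkung~3]{dress} observed that second syzygies over $R$ split into an $S$-module and a $T$-module. We need to identify the summands. Given a minimal presentation $d\colon F_1\to F_0$ of an $R$-module $M$, set $d^S:=S\otimes_Rd$ and $d^T:=T\otimes_Rd$, and put
$$X_M:=\Ker(d)\cap\m_SF_1,\qquad Y_M:=\Ker(d)\cap\m_TF_1.$$

\begin{lem}\label{lemsyz}
Let $M$ be an $R$-module.
\begin{enumerate}[\rm(a)]
\item\label{syza} One has $\Omega^2_RM=X_M\oplus Y_M$ and $X_M\cong\Omega^2_S(M_S)\oplus(\m_S)^{\oplus\sigma_1(M)}$.
\item\label{syzb} One has $\beta^S_0(X_M)=\tau_2(M)$.
\item\label{syzc} One has $X_M=0$ if and only if $d^S$ is injective. In this case, $M$ is free or $\depth(S)\geq1$.
\item\label{syzd} Assume that $X_M$ is non-zero and $S$-free. Then either $S$ is a DVR and $\sigma_1(M)\neq0$, or else $\depth(S)\geq2$, $\sigma_1(M)=0$, and $\pd_S(M_S)=2$.
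\end{enumerate}
\end{lem}

\begin{proof}
\eqref{syza} We have $\Ker(d)\subseteq\m_SF_1\oplus\m_TF_1$, and $d$ maps these summands into $\m_SF_0$ and $\m_TF_0$, respectively. This gives the first claim. The map $d^S$ presents $M_S$ and has entries in $\m_S$. So, it is the direct sum of a minimal presentation of $M_S$ and a map $F'\to0$, where $F'$ is $S$-free of rank $\beta_1^R(M)-\beta_1^S(M_S)=\sigma_1(M)$. Therefore
$$X_M\cong\Ker(d^S)\cap\m_S(S\otimes_RF_1)\cong\Omega^2_S(M_S)\oplus\m_SF'.$$

\eqref{syzb} Both sides equal $\beta_2^S(M_S)+\beta_1^S(k)\sigma_1(M)$, by~\eqref{syza} and the twin of~\eqref{eqrec}.

\eqref{syzc} The equivalence follows from~\eqref{syza}, since $\Ker(d^S)\cong\Omega^2_S(M_S)\oplus F'$. For the last claim, note that $d^S$ kills the socle of $S\otimes_RF_1$.

\eqref{syzd} If $\sigma_1(M)\neq0$, then $\m_S$ is free, so $S$ is a DVR. Otherwise $\Omega_S^2(M_S)$ is non-zero and free, so $\pd_S(M_S)=2$, and $\depth(S)\geq2$ by the Auslander-Buchsbaum formula.
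\end{proof}

By~\eqref{eqdepth}, we have $\pd_R(M)=\infty$ exactly when $X_M\neq0$ or $Y_M\neq0$. We can now prove the decomposition announced in the introduction. It fails for $n=2$; see Example~\ref{ex1234}.

\begin{thm}\label{thmformula}
Let $M$ and $N$ be modules over the fiber product $R$, and let $n\geq3$. Then
$$\Tor^R_n(M,N)\cong\Tor^S_n(M_S,N_S)\oplus\Tor^T_n(M_T,N_T)\oplus k^{c_n},$$
where $c_n=c_n^S+c_n^T$, with
\begin{equation}\label{eqc}
c_n^S:=\sigma_1(M)\beta^S_{n-1}(N_S)+\sum_{i=1}^{n-2}\beta^S_{n-2-i}(X_M)\sigma_i(N)
\end{equation}
and $c_n^T$ defined symmetrically. Moreover, $c_n$ is the coefficient of $t^n$ in
$$\frac{P^R_MP^R_N}{P^R_k}-\frac{P^S_{M_S}P^S_{N_S}}{P^S_k}-\frac{P^T_{M_T}P^T_{N_T}}{P^T_k}.$$
\end{thm}

\begin{proof}
Since $n-2\geq1$, we have
$$\Tor_n^R(M,N)\cong\Tor^R_{n-2}(X_M,N)\oplus\Tor^R_{n-2}(Y_M,N).$$
Apply Lemma~\ref{lemsplit} to each summand, and note that Lemma~\ref{lemsyz}\eqref{syza} gives
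$$\Tor^S_{n-2}(X_M,N_S)\cong\Tor^S_n(M_S,N_S)\oplus\Tor^S_{n-1}(k,N_S)^{\sigma_1(M)}.$$
This proves the isomorphism.

For the last claim, write $\equiv$ for equality of coefficients in degrees $\geq3$, and set $p=\beta_0^R(M)+\beta_1^R(M)t$. Lemma~\ref{lemsyz}\eqref{syza} gives $t^2P^S_{X_M}=P^S_{M_S}+\sigma_1(M)tP^S_k-p$. Using~\eqref{eqP}, we find
$$\textstyle\sum_{n\geq3}c_n^St^n\equiv\sigma_1(M)tP^S_{N_S}+t^2P^S_{X_M}\sigma_N=\sigma_1(M)tP^R_N+\sigma_NP^S_{M_S}-\sigma_Np.$$
By~\eqref{eqbeta}, we have $(\sigma_N+\tau_N)p\equiv P^R_Np$ and
$$(\sigma_1(M)+\tau_1(M))t-p=\sigma_M+\tau_M-P^R_M.$$
Thus, adding the twin formula for $c_n^T$ yields
$$\textstyle\sum_{n\geq3}c_nt^n\equiv(\sigma_MP^R_N+\sigma_NP^S_{M_S})+(\tau_MP^R_N+\tau_NP^T_{M_T})-P^R_MP^R_N.$$
By~\eqref{eqP}, the first parenthesis equals $(P^R_MP^R_N-P^S_{M_S}P^S_{N_S})/P^S_k$, and similarly for the second. Fact~\ref{factDK} finishes the proof.
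\end{proof}

\section{Tor-Vanishing in One Degree}\label{sec3}

The goal of this section is Theorem~\ref{thmB}. We begin with two lemmas on the second syzygies of a pair with a vanishing Tor. For $n\geq5$, they overlap with~\cite[Theorems~1.15--1.17]{FJWW1}.

\begin{lem}\label{lemparity}
Let $M$, $N$ be $R$-modules of infinite projective dimension with $\Tor_n^R(M,N)=0$ for some $n\geq4$. Interchange $S$ and $T$, if needed, so that $X_M\neq0$.
\begin{enumerate}[\rm(a)]
\item If $n$ is even, then $Y_M=0=Y_N$ and $X_N\neq0$.
\item If $n$ is odd, then $Y_M=0=X_N$ and $Y_N\neq0$.
\item If $n\geq5$, then $X_M$, $X_N$ are $S$-free and $Y_M$, $Y_N$ are $T$-free.
\end{enumerate}
\end{lem}

\begin{proof}
As $c_n^S=0$ and $\beta_0^S(X_M)\neq0$, formula~\eqref{eqc} gives $\sigma_{n-2}(N)=0$. By~\eqref{eqrec} and its twin, the numbers $\tau_{n-3}(N),\sigma_{n-4}(N),\ldots$ vanish as well. Hence $\sigma_2(N)=0$ if $n$ is even, and $\tau_2(N)=0$ if $n$ is odd. By Lemma~\ref{lemsyz}\eqref{syzb}, this means $Y_N=0$ and $X_N=0$, respectively. The other summand of $\Omega^2_RN$ is non-zero, since $\pd_R(N)=\infty$. Repeating the argument with that summand in place of $X_M$, and with $M$ in place of $N$, gives $Y_M=0$ in both cases.

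Let $n\geq5$, and suppose that $X_M$ is not $S$-free. Then $\beta_1^S(X_M)\neq0$, so~\eqref{eqc} gives $\sigma_{n-3}(N)=0$. We already know $\tau_{n-3}(N)=0$, so $\beta^R_{n-3}(N)=0$ by~\eqref{eqbeta}. This contradicts $\pd_R(N)=\infty$. The non-zero summand of $\Omega_R^2N$ is handled in the same way.
\end{proof}

\begin{lem}\label{lemdvr}
\begin{enumerate}[\rm(a)]
\item\label{dvra} One has $\Tor_1^R(S,T)=0$. Also, $\Tor_2^R(S,S)=0$ if and only if $T$ is a DVR, and $\Tor^R_3(S,T)=0$ if and only if $S$ and $T$ are DVRs.
\item\label{dvrb} In the situation of Lemma~\ref{lemparity}, if $n=6$ then $T$ is a DVR, and if $n\geq7$ then $S$ and $T$ are DVRs.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{dvra} The $R$-module $S$ has $S_S=S$, $S_T=k$, and $\beta_1^R(S)=\beta_1^T(k)$. So, Lemma~\ref{lemnum} gives $\tau_1(S)=0$, $\sigma_1(S)=\beta_1^T(k)$, $\sigma_2(S)=\beta_2^T(k)$, and
$$\tau_3(S)=\beta_2^S(k)\beta_1^T(k)+\beta_1^S(k)\beta_2^T(k).$$

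\eqref{dvrb} We have $0=\Tor^R_n(M,N)\cong\Tor^R_{n-4}(\Omega^2_RM,\Omega^2_RN)$. By Lemma~\ref{lemparity}, this forces $\sigma_{n-4}(S)=0$ if $n$ is even, and $\tau_{n-4}(S)=0$ if $n$ is odd. Now use~\eqref{dvra} and the inequalities $\tau_3(S)\leq\sigma_4(S)\leq\tau_5(S)\leq\cdots$ from~\eqref{eqrec}.
\end{proof}

The converse implications in Theorem~\ref{thmB} require a supply of modules. The first example is due to Freitas et al.~\cite[Example~1.14]{FJWW1}.

\begin{ex}\label{exdvr}
If $S$ and $T$ are DVRs, then $\Omega^1_RS\cong T$ and $\Omega^1_RT\cong S$. Both modules have infinite projective dimension. As $\Tor_1^R(S,T)=0\neq\Tor^R_1(S,S)$, we have $V(S,T)=\{1,3,5,\ldots\}$ and $V(S,S)=\{2,4,6,\ldots\}$.
\end{ex}

\begin{constr}\label{constr}
Let $\partial\colon S^p\to S^q$ and $\partial'\colon T^p\to T^{q'}$ be minimal presentations of their cokernels, with the same $p\geq1$. Their entries lie in $\m_S$ and $\m_T$, so we may set
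$$M=C(\partial,\partial'):=\Coker\Bigl(R^p\xra{\left[\begin{smallmatrix}\partial\\ \partial'\end{smallmatrix}\right]}R^q\oplus R^{q'}\Bigr).$$
The kernel of this matrix lies in $\m_RR^p$, so the presentation is minimal. We have $M_S\cong\Coker(\partial)\oplus S^{q'}$ and $M_T\cong T^q\oplus\Coker(\partial')$. Hence
$$\sigma_1(M)=0=\tau_1(M),\qquad X_M\cong\Ker(\partial),\qquad Y_M\cong\Ker(\partial').$$
For a $T$-regular element $z\in\m_T$, we write $C(\partial,z)$ when $\partial'$ is $z$ times the identity matrix; then $Y_M=0$. The notation $C(x,\partial')$ is similar.

We also use the module $R/zR$, for $z$ as above. Since $(0:_Rz)=\m_S$, it has $\Omega^1_R(R/zR)\cong T$, $X_{R/zR}=\m_S$, and $Y_{R/zR}=0$.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thmB}]
\emph{The case $n\geq5$.} The conditions are necessary by Lemmas~\ref{lemparity}, \ref{lemsyz}\eqref{syzd}, and~\ref{lemdvr}\eqref{dvrb}. For $n\geq7$ they are sufficient by Example~\ref{exdvr}. Assume the condition for $n=5$ or $n=6$, and choose a $T$-regular element $z\in\m_T$. There is an $R$-module $M$ with $\Omega_R^2M\cong S$. Indeed, if $S$ is a DVR, take $R/zR$; otherwise take $C([x_1\ x_2],z)$ for an $S$-regular sequence $x_1,x_2\in\m_S$. In the same way, there is a module $N$ with $\Omega^2_RN\cong T$. Then $\Tor_5^R(M,N)\cong\Tor_1^R(S,T)=0$. If $T$ is a DVR, then $\Tor^R_6(M,M)\cong\Tor^R_2(S,S)=0$.

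\emph{The case $n=4$.} Assume that $M$, $N$ exist. By Lemma~\ref{lemparity}, we may assume $X_M\neq0\neq X_N$ and $Y_M=0$. Then $\depth(T)\geq1$ by Lemma~\ref{lemsyz}\eqref{syzc}. Suppose that $S$ is not a DVR. If $\sigma_1(M)=0=\sigma_1(N)$, then $M_S$ and $N_S$ have non-zero second syzygies, and $\Tor_4^S(M_S,N_S)=0$ by Theorem~\ref{thmformula}. Otherwise, say $\sigma_1(N)\neq0$. Then $c_4^S=0$ forces $\beta_1^S(X_M)=0$. So $\pd_S(M_S)=2$ by Lemma~\ref{lemsyz}\eqref{syzd}, and we take $L=L'=M_S$.

Conversely, let $z\in\m_T$ be $T$-regular. If $S$ is a DVR, then $M=R/zR$ has $\Omega^2_RM\cong S$ and $Y_M=0$, so $\Tor_4^R(M,M)\cong k^{\sigma_2(M)}=0$. Otherwise, let $\partial_L$, $\partial_{L'}$ be minimal presentations of $L$, $L'$, and set $M=C(\partial_L,z)$ and $N=C(\partial_{L'},z)$. These have non-zero second syzygies. Since $\sigma_1$, $\tau_1$, $\sigma_2$, and $Y$ vanish on both modules, we have $c_4=0$. Also $\pd_T(M_T)=1$. Theorem~\ref{thmformula} gives $\Tor_4^R(M,N)\cong\Tor^S_4(L,L')=0$.

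\emph{The case $n=3$.} Assume that $M$, $N$ exist; by symmetry it suffices to find $L$, $L'$ over $S$. If there is an $S$-regular element $x\in\m_S$, take $L=L'=S/xS$. If not, then $X_M\neq0\neq X_N$ by Lemma~\ref{lemsyz}\eqref{syzc}. From $c_3^S=0$ we get $\sigma_1(N)=0$, and $\sigma_1(M)=0$ follows by interchanging $M$ and $N$. Thus $M_S$ and $N_S$ are non-free, and $\Tor_3^S(M_S,N_S)=0$ by Theorem~\ref{thmformula}.

Conversely, suppose first that $x\in\m_S$ is $S$-regular and $z\in\m_T$ is $T$-regular. The modules $R/zR$ and $R/xR$ have infinite projective dimension, and $\sigma_1(R/xR)=0$. So, Lemma~\ref{lemsplit} gives
$$\Tor_3^R(R/zR,R/xR)\cong\Tor_1^R(\m_S,R/xR)\cong\Tor_1^S(\m_S,S/xS)=0.$$
In the remaining case, $\depth(R)=0$. Let $L,L'$ and $K,K'$ be the given pairs over $S$ and $T$. Replacing each module by a direct sum of copies of itself, we arrange that $\beta_1^S(L)=\beta_1^T(K)$ and $\beta_1^S(L')=\beta_1^T(K')$. The modules $M=C(\partial_L,\partial_K)$ and $N=C(\partial_{L'},\partial_{K'})$ are non-free, hence of infinite projective dimension. As $\sigma_1$ and $\tau_1$ vanish on both, we have $c_3=0$, and $\Tor_3^R(M,N)=0$ by Theorem~\ref{thmformula}.
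\end{proof}

The next consequence answers~\cite[Question~2.14]{NS} for artinian rings. Its bound is optimal, by~\cite[Example~2.9]{NS}.

\begin{cor}
Assume that $\depth(S)=0=\depth(T)$. If $\Tor_n^R(M,N)=0$ for some $n\geq4$, then $M$ or $N$ is free.
\end{cor}

\begin{proof}
Each condition of Theorem~\ref{thmB} with $n\geq4$ requires a factor of positive depth. So, one of $M$, $N$ has finite projective dimension, and $\depth(R)=0$.
\end{proof}

\section{Tor-Vanishing in Several Degrees}\label{sec4}

Here we prove Theorem~\ref{thmA}. Degrees $1$ and $2$ lie outside the range of Theorem~\ref{thmformula}, so we treat them directly. Throughout, $(F,d)$ and $(G,e)$ are minimal $R$-free resolutions of $M$ and $N$, and unadorned tensor products are over $R$. Dimension-shifting gives
\begin{equation}\label{eqtor2}\tag{$\dagger$}
\Tor_2^R(M,N)\cong\Ker(\Omega^1_RM\otimes\Omega^1_RN\to F_0\otimes G_0).
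\end{equation}

\begin{lem}\label{lemlow}
Let $M$ and $N$ be $R$-modules.
\begin{enumerate}[\rm(a)]
\item\label{lowa} If $\sigma_1(M)\neq0\neq\tau_1(N)$, then $\Tor_2^R(M,N)\neq0$.
\item\label{lowb} If $T$ is a DVR and $\sigma_1(M)\neq0\neq\sigma_1(N)$, then $\Tor_1^R(M,N)\neq0$.
\item\label{lowc} If $Y_M=0=Y_N$, $\pd_S(M_S)=2$, and $N_S$ is not $S$-free, then $\Tor_1^R(M,N)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma_1(M)\neq0$, the proof of Lemma~\ref{lemsyz}\eqref{syza} provides $f\in F_1\smallsetminus\m_RF_1$ with $d_1(f)\in\m_TF_0$. The element $d_1(f)$ is a minimal generator of $\Omega^1_RM$.

\eqref{lowa} Similarly, $\Omega^1_RN$ has a minimal generator $e_1(g)\in\m_SG_0$. Then $d_1(f)\otimes e_1(g)$ is a minimal generator of $\Omega^1_RM\otimes\Omega^1_RN$, and it maps to zero in $F_0\otimes G_0$ because $\m_S\m_T=0$. Apply~\eqref{eqtor2}.

\eqref{lowb} Let $z$ generate $\m_T$. Then $d_1(f)=z^au$ with $a\geq1$ and $u\in F_0\smallsetminus\m_RF_0$. Likewise, $e_1(g)=z^bv$ for some $g\in G_1\smallsetminus\m_RG_1$ and $v\in G_0\smallsetminus\m_RG_0$. We may assume that $a\leq b$. Then $z^{b-a}f\otimes v-u\otimes g$ is a cycle of degree 1 in $F\otimes G$. It is not in $\m_R(F\otimes G)$, so it is not a boundary.

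\eqref{lowc} Suppose that $\Tor_1^R(M,N)=0$, and let $D$ be the differential of $F\otimes G$. Fix $h\in F_1\otimes G_1$, and write $D(h)=w'+w''$ with $w'\in\m_S(F\otimes G)$ and $w''\in\m_T(F\otimes G)$. Both summands are cycles, so
$$w''=D(h_{20}+h_{11}+h_{02})\qquad\text{for some $h_{ij}\in F_i\otimes G_j$.}$$

First reduce this equation to $T$, where $w''$ and $D(h)$ have the same image. Since $Y_M=0=Y_N$, the maps $d_2^T$ and $e_2^T$ are zero, and $d_1^T$ is injective. Comparing components in $F_0\otimes G_1$ shows that $h$ and $h_{11}$ have the same image over $T$. In particular, $h-h_{11}\in\m_R(F_1\otimes G_1)$.

Next reduce the equation to $S$, where $w''$ vanishes. The component in $F_0\otimes G_1$ reads $(d_1^S\otimes1)(h_{11})+(1\otimes e_2^S)(h_{02})=0$. Applying $1\otimes e_1^S$ gives $(d_1^S\otimes e_1^S)(h_{11})=0$. Since $h$ was arbitrary, Nakayama's Lemma implies that $d_1^S\otimes e_1^S=0$.

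Thus every entry of $e_1^S$ annihilates $\Omega^1_S(M_S)$. This module has finite projective dimension, so it is free of one and the same rank at all associated primes of $S$. That rank is positive, as the module is non-zero and embeds in a free module. Hence $\Omega^1_S(M_S)$ is faithful, and $e_1^S=0$. This makes $N_S$ free, a contradiction.
\end{proof}

The following is the first half of Theorem~\ref{thmA}\eqref{thmAb}.

\begin{thm}\label{thmsets}
Let $M$, $N$ be modules of infinite projective dimension over the fiber product $R$. Then $V(M,N)$ consists of odd integers, or consists of even integers, or is contained in one of $\{1,2,3,4\}$, $\{1,2,3,5\}$, $\{2,3,4,6\}$.
\end{thm}

\begin{proof}
Set $V=V(M,N)$. We may assume that $V$ contains some $n\geq5$, and that $X_M\neq0$. By Lemma~\ref{lemparity}, an element of $V$ that is at least 4 is even if $X_N\neq0$ and odd if $X_N=0$. So, all such elements have the parity of $n$.

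Let $n$ be odd. Then $X_M$ and $Y_N$ are non-zero and free over $S$ and $T$, respectively. If $S$ and $T$ are not both DVRs, then $V\subseteq\{1,2,3,5\}$ by Lemma~\ref{lemdvr}\eqref{dvrb}. If they are, then $\sigma_1(M)\neq0\neq\tau_1(N)$ by Lemma~\ref{lemsyz}\eqref{syzd}. Lemma~\ref{lemlow}\eqref{lowa} gives $2\notin V$, so $V$ consists of odd integers.

Let $n$ be even. Then $Y_M=0=Y_N$, the modules $X_M$, $X_N$ are non-zero and $S$-free, and $T$ is a DVR. Suppose that $S$ is not a DVR. Then $\pd_S(M_S)=2=\pd_S(N_S)$ by Lemma~\ref{lemsyz}\eqref{syzd}, so $1\notin V$ by Lemma~\ref{lemlow}\eqref{lowc}. With Lemma~\ref{lemdvr}\eqref{dvrb}, this gives $V\subseteq\{2,3,4,6\}$. Finally, suppose that $S$ is a DVR. Then $\sigma_1(M)\neq0\neq\sigma_1(N)$, so $1\notin V$ by Lemma~\ref{lemlow}\eqref{lowb}. Also $c_3^S\geq\beta_0^S(X_M)\sigma_1(N)>0$, so $3\notin V$. Hence $V$ consists of even integers.
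\end{proof}

Example~\ref{exdvr} realizes the two infinite sets. We now realize the three finite ones, over any field $k$. None of the five sets contains another, so by Theorem~\ref{thmsets} only the vanishing needs to be checked.

\begin{ex}\label{ex1235}
Let $S=k[\![x]\!]$ and $T=k[\![y_1,y_2,z]\!]$, and set $M=R/zR$ and $N=C(x,[y_1\ y_2])$. We claim that $V(M,N)=\{1,2,3,5\}$.

We have $\Omega^1_RM\cong T$, $\Omega^2_RM\cong S$, and $\Omega^2_RN\cong T$. So, both modules have infinite projective dimension, and $\Tor_5^R(M,N)\cong\Tor_1^R(S,T)=0$. The modules $\Tor_2^R(M,N)$ and $\Tor_3^R(M,N)$ have dimensions $\tau_1(N)=0$ and $\sigma_1(N)=0$. Lastly,
$$\Tor_1^R(M,N)\cong(0:_Nz)/\m_SN\subseteq(0:_{N_T}z)=0,$$
because $N_T\cong T^2\oplus T/(y_1,y_2)$.
\end{ex}

\begin{ex}\label{ex2346}
Let $S=k[\![x_1,x_2,x_3,x_4]\!]$ and $T=k[\![z]\!]$, and set $M=C([x_1\ x_2],z)$ and $N=C([x_3\ x_4],z)$. We claim that $V(M,N)=\{2,3,4,6\}$.

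Here $\Omega^2_RM\cong S\cong\Omega^2_RN$ and $Y_M=0=Y_N$. So, the Tor modules in degrees $3$, $4$, $6$ have dimensions $\sigma_1(N)$, $\sigma_2(N)$, $\sigma_2(S)$, all of which are zero. For degree 2, let $h\in F_1\otimes G_1$ be killed by $d_1\otimes e_1$. As $d_1^T\otimes e_1^T$ is injective, we have $h\in\m_S(F_1\otimes G_1)$, and this module embeds in $S\otimes F_1\otimes G_1$. Since $\Tor_2^S(M_S,N_S)=0$, the analogue of~\eqref{eqtor2} over $S$ shows that the kernel of $d_1^S\otimes e_1^S$ is $X_M\otimes G_1+F_1\otimes X_N$. Thus $h$ maps to zero in $\Omega^1_RM\otimes\Omega^1_RN$, and $\Tor_2^R(M,N)=0$ by~\eqref{eqtor2}.
\end{ex}

The set $\{1,2,3,4\}$ takes more work. We use a quadratic algebra of socle degree~3; such algebras are a known source of unusual vanishing of Tor, as in the work of Jorgensen and \c{S}ega~\cite{JS}.

\begin{ex}\label{ex1234}
Read indices modulo 4, and let $S$ be the quotient of the polynomial ring $k[u_0,\ldots,u_3,v_0,\ldots,v_3]$ by the twenty relations
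$$u_iu_j=0=v_iv_j\quad(i\neq j),\qquad u_i^2=u_{i-1}(v_i+v_{i+2}),\qquad v_j^2=v_{j-1}(u_{j-1}+u_{j+1}).$$
Set $\fa=(u_0,\ldots,u_3)$, $\fb=(v_0,\ldots,v_3)$, and $\m_S=\fa+\fb$. The sixteen products $u_iv_j$ form a basis of $S$ in degree 2. It follows that
\begin{equation}\label{eqab1}
\fa\cap\fb=\m_S^2=\fa\fb.
\end{equation}

\emph{Step 1: the module $\fa\otimes_S\fb$.} It is generated by the elements $g_{ij}=u_i\otimes v_j$. These satisfy $u_lg_{ij}=0$ for $l\neq i$, and $v_lg_{ij}=0$ for $l\neq j$. Therefore
\begin{align*}
u_ig_{ij}&=(v_i+v_{i+2})g_{i-1,j}=\begin{cases}v_jg_{i-1,j}&\text{if $j-i$ is even,}\\0&\text{otherwise,}\end{cases}\\
v_jg_{ij}&=(u_{j-1}+u_{j+1})g_{i,j-1}=\begin{cases}u_ig_{i,j-1}&\text{if $j-i$ is odd,}\\0&\text{otherwise.}\end{cases}
\end{align*}
So, for $c\in\{0,2\}$, the element $\gamma_c:=u_ig_{i,i+c}=v_{i+c+1}g_{i,i+c+1}$ does not depend on $i$, and $\gamma_0,\gamma_2$ generate $\m_S(\fa\otimes_S\fb)$. Choosing $i\neq l$ in the first expression shows that $u_l\gamma_c=0$. Choosing $i+c+1\neq l$ in the second shows that $v_l\gamma_c=0$. Thus $\dim_k(\fa\otimes_S\fb)\leq18$.

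Now map onto $\fa\fb=\m_S^2$. We see that $\m_S^4=0$, so $S$ is artinian local, and that $\m_S^3$ is spanned by the two elements
$$w_c:=u_i^2v_{i+c}=u_iv_{i+c+1}^2\qquad(c\in\{0,2\},\ i\text{ arbitrary}).$$
Moreover, $u_i^2v_j=0$ for $j-i$ odd, and $u_iv_j^2=0$ for $j-i$ even.

\emph{Step 2: $w_0$ and $w_2$ are linearly independent.} Let $\lambda_c$ be the linear functional on cubic forms with value 1 on the monomials $u_i^2v_{i+c}$ and $u_iv_{i+c+1}^2$, for all $i$, and value 0 on all other monomials. It kills the multiples of $u_iu_j$ and $v_iv_j$ for $i\neq j$. On $u_lu_i^2$ and $u_lu_{i-1}(v_i+v_{i+2})$ it is 0. On both $v_lu_i^2$ and $v_lu_{i-1}(v_i+v_{i+2})$ it is 1 if $l=i+c$, and 0 otherwise. Similarly, it is 0 on $v_lv_j^2$ and $v_lv_{j-1}(u_{j-1}+u_{j+1})$. On both $u_lv_j^2$ and $u_lv_{j-1}(u_{j-1}+u_{j+1})$ it is 1 if $j=l+c+1$, and 0 otherwise. So, $\lambda_0$ and $\lambda_2$ descend to $S$, where they are dual to $w_0$ and $w_2$. Hence $\dim_k(\m_S^2)=18$, and Step 1 shows that
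\begin{equation}\label{eqab2}
\text{the multiplication map $\fa\otimes_S\fb\to S$ is injective.}
\end{equation}

\emph{Step 3: the modules.} Put $x_j=u_{j-1}v_j$ and $y_i=u_iv_{i+2}$. By Step 1,
$$u_lx_j=0,\qquad v_lx_j=\delta_{lj}w_0,\qquad v_ly_i=0,\qquad u_ly_i=\delta_{li}w_2.$$
The ideal $I=(x_0,\ldots,x_3)$ therefore has annihilator $\fa$ in $S$, and is spanned by the $x_j$ and $w_0$. The ideal $J=(y_0,\ldots,y_3)$ has annihilator $\fb$, and is spanned by the $y_i$ and $w_2$. In particular, $I\cap J=0$.

Let $T=k[\![z]\!]$ and $R=S\times_kT$. Consider the elements $\xi=(x_0,x_1,x_2,x_3,z)$ and $\eta=(y_0,y_1,y_2,y_3,z)$ of $R^5$, and set
$$M=R^5/R\xi,\qquad N=R^5/R\eta.$$
Then $\Omega^1_RM\cong R/\fa$ and $\Omega^1_RN\cong R/\fb$, so $M$ and $N$ have infinite projective dimension.

\emph{Step 4: $V(M,N)=\{1,2,3,4\}$.} By~\eqref{eqab1} and~\eqref{eqab2}, we have
\begin{align*}
\Tor_3^R(M,N)&\cong\Tor_1^R(R/\fa,R/\fb)\cong(\fa\cap\fb)/\fa\fb=0,\\
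\Tor_4^R(M,N)&\cong\Tor_2^R(R/\fa,R/\fb)\cong\Ker(\fa\otimes_S\fb\to S)=0.
\end{align*}
View $R^5\otimes R^5$ as $5\times5$ matrices, with rows and columns numbered $0,\ldots,4$. The only non-zero entry of $\xi\otimes\eta$ is $z^2$, in position $(4,4)$. So, the map from $R/\fa\otimes R/\fb=T$ sending $1$ to $\xi\otimes\eta$ is injective, and $\Tor_2^R(M,N)=0$ by~\eqref{eqtor2}. Finally,
$$\Tor_1^R(M,N)\cong\frac{(\xi\otimes R^5)\cap(R^5\otimes\eta)}{R(\xi\otimes\eta)}.$$
Let $A=\xi\otimes g=f\otimes\eta$ be in the numerator. Its entries outside the last row and column lie in $I\cap J=0$. Its other entries, apart from $A_{44}$, lie in $\m_S\cap\m_T=0$. In particular $x_0g_4=0$, so $g_4\in\m_R$ and $A_{44}=zg_4\in z^2R$. Thus $A\in R(\xi\otimes\eta)$, and $\Tor^R_1(M,N)=0$.

Over $S$, the image of $\xi\otimes\eta$ is zero, so $\Tor_2^S(M_S,N_S)\cong k$. This shows that Theorem~\ref{thmformula} does not extend to $n=2$.
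\end{ex}

We can now finish the proof of Theorem~\ref{thmA}.

\begin{cor}\label{corpairs}
For a set $E$ of positive integers, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item\label{pi} Over every fiber product $R$, if $\Tor^R_n(M,N)=0$ for all $n\in E$, then $\pd_R(M)\leq1$ or $\pd_R(N)\leq1$.
\item\label{pii} The set $E$ is contained in none of the five sets of Theorem~\ref{thmA}\eqref{thmAb}.
\item\label{piii} There are $i<j$ in $E$ such that $j-i$ is odd, and $i\geq4$ or $j-i\geq5$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thmsets} and Examples~\ref{exdvr} and~\ref{ex1235}--\ref{ex1234} show that \eqref{pi} and \eqref{pii} are equivalent. The pairs of opposite parity lying in one of the five sets are
$$\{1,2\},\ \{2,3\},\ \{3,4\},\ \{1,4\},\ \{2,5\},\ \{3,6\},$$
and these are exactly the pairs of opposite parity that \eqref{piii} excludes. So \eqref{piii} implies \eqref{pii}. If \eqref{piii} fails and $E$ contains integers of both parities, then $E\subseteq\{1,\ldots,6\}$, and $E$ contains none of $\{1,6\}$, $\{5,6\}$, $\{4,5\}$. Hence $E$ lies in one of the three finite sets.
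\end{proof}

\section{Ext-Vanishing}\label{sec5}

This section contains the proof of Theorem~\ref{thmC}. As in~\cite{FJWW2}, we pass from Ext to Tor by dualizing a resolution; see Jorgensen~\cite[Proposition~3.1]{jorgensen}. Combined with Theorem~\ref{thmA}, this gives the bound 5. Because of Example~\ref{ex1234}, the bound 4 needs one more ingredient.

\begin{lem}\label{lemext}
If $L$ is an $S$-module with $\Ext^1_R(L,R)=0$, then $L$ is $S$-free.
\end{lem}

\begin{proof}
Write $L=R^m/K$ with $K\subseteq\m_RR^m$. Since $K\supseteq\m_TR^m$, we have $K=K'\oplus\m_TR^m$ with $K'\subseteq\m_SR^m$. By hypothesis, the projection $K\to\m_TR^m\subseteq R^m$ extends to an endomorphism $\rho$ of $R^m$. The entries of $\rho-\operatorname{id}$ annihilate $\m_T\neq0$, so they lie in $\m_R$, and $\rho$ is invertible. As $\rho(K')=0$, we get $K'=0$ and $L\cong S^m$.
\end{proof}

\begin{thm}\label{thmAR}
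Let $M$ be a module over the fiber product $R$. If $\Ext_R^i(M,M\oplus R)=0$ for $1\leq i\leq4$, then $M$ is free.
\end{thm}

\begin{proof}
A module of projective dimension 1 has $\Ext_R^1(-,R)\neq0$. So, it suffices to rule out $\pd_R(M)=\infty$; suppose that this holds. Let $F$ be a minimal free resolution of $M$, and write $(-)^*=\Hom_R(-,R)$. By hypothesis there is an exact sequence
$$F_0^*\to F_1^*\to F_2^*\to F_3^*\to F_4^*\to F_5^*\to N\to0.$$
The maps between the free modules are non-zero, with entries in $\m_R$. Hence $\Omega^2_RN\neq0$ and $\pd_R(N)=\infty$. Since $F^*\otimes_RM\cong\Hom_R(F,M)$, we have
$$\Tor_j^R(M,N)\cong\Ext_R^{5-j}(M,M)=0\qquad\text{for $1\leq j\leq4$.}$$

By Lemma~\ref{lemparity} with $n=4$, we may assume that $X_M\neq0\neq X_N$ and $Y_M=0=Y_N$. Apply~\eqref{eqc} with $n=3$ to the pairs $(M,N)$ and $(N,M)$ to get $\sigma_1(N)=0=\sigma_1(M)$. In particular, $N_S$ is not $S$-free. Next, $\Ext_R^1(X_M,R)\cong\Ext_R^3(M,R)=0$, so $X_M$ is $S$-free by Lemma~\ref{lemext}. Lemma~\ref{lemsyz}\eqref{syzd} gives $\pd_S(M_S)=2$. Now Lemma~\ref{lemlow}\eqref{lowc} says that $\Tor_1^R(M,N)\neq0$, a contradiction.
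\end{proof}

We close by showing that three degrees are not enough. The module below is a three-variable version of one that appears, for a different purpose, in~\cite[Section~3]{NT}.

\begin{ex}\label{exAR}
Let $S=k[\![x_1,x_2,x_3]\!]$ and $T=k[\![z]\!]$. Write the Koszul complex over $S$ as
$$0\to S\xra{\mathbf x^{\mathsf t}}S^3\xra{\kappa}S^3\xra{\mathbf x}S\to0,$$
where $\mathbf x=[x_1\ x_2\ x_3]$ and $\kappa^{\mathsf t}=-\kappa$. The module $M=C(\kappa,z)$ is not free, and $M_S\cong\m_S\oplus S^3$. We claim that $\Ext^i_R(M,M\oplus R)=0$ for $i=1,2,3$.

The minimal free resolution of $M$ begins with
$$R^3\xra{\mathbf x}R\xra{z}R\xra{\mathbf x^{\mathsf t}}R^3\xra{\left[\begin{smallmatrix}\kappa\\ z\end{smallmatrix}\right]}R^6,$$
and its dual is
\begin{equation}\label{eqdual}
R^6\xra{[-\kappa\ \ z]}R^3\xra{\mathbf x}R\xra{z}R\xra{\mathbf x^{\mathsf t}}R^3.
\end{equation}
The kernels of the last three maps are $\kappa(R^3)\oplus\m_TR^3$, $\m_S$, and $\m_T$. So, \eqref{eqdual} is exact, and $\Ext^i_R(M,R)=0$ for $i=1,2,3$.

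Tensoring~\eqref{eqdual} with $M$ computes $\Ext_R^i(M,M)$. The first two maps begin a free resolution of $T$, and the middle two begin a free resolution of $S$. Therefore
$$\Ext^1_R(M,M)\cong k^{\tau_1(M)}=0\qquad\text{and}\qquad\Ext^2_R(M,M)\cong k^{\sigma_1(M)}=0.$$
Finally, $\Ext^3_R(M,M)\cong(0:_M\m_S)/zM\subseteq(0:_{M_S}\m_S)=0$.
\end{ex}

\end{document}
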